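\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Second order perturbations of a polyharmonic operator]
{A Short Proof of Uniqueness for Second Order Perturbations of a Polyharmonic Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

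\begin{abstract}
Bhattacharyya and Ghosh proved that, in dimension $n\geq 3$, the
Dirichlet-to-Neumann map of
\[
(-\Delta)^m+\sum_{j,k=1}^n A_{jk}D_jD_k+\sum_{j=1}^n B_jD_j+q,\qquad m\geq 2,
\]
determines the symmetric matrix $A$, the vector field $B$ and the potential $q$,
provided $A$ is isotropic when $m=2$. We give a short, self-contained proof, which
needs only bounded coefficients. It uses Fourier series, a Neumann series, and the
fact that a nonzero polynomial has no more zeros than its degree.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Fix integers $n\geq 3$ and $m\geq 2$, and a bounded domain $\Omega\subset\Rb^n$
with smooth boundary and outer unit normal $\nu$. With $D=-i\nabla$, the operators
studied in this note are
\begin{equation}\label{operator}
\Lc=(-\Delta)^m+V,\qquad
V=\sum_{j,k=1}^n A_{jk}(x)D_jD_k+\sum_{j=1}^n B_j(x)D_j+q(x).
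\end{equation}
The matrix $A$ is symmetric, and all coefficients lie in $L^\infty(\Omega,\Cb)$.
We call $A$ \emph{isotropic} if it is a scalar function times the identity matrix.

A function $u\in H^{2m}(\Omega)$ has the boundary traces
\[
\gamma u=\big((-\Delta)^ju|_{\partial\Omega}\big)_{j=0}^{m-1},\qquad
\gamma^{\#}u=\big(\partial_\nu(-\Delta)^ju|_{\partial\Omega}\big)_{j=0}^{m-1}.
\]
If $0$ is not an eigenvalue of $\Lc$ under the Navier condition $\gamma u=0$, then
the Fredholm alternative gives, for each
$f\in\prod_{j=0}^{m-1}H^{2m-2j-1/2}(\partial\Omega)$, exactly one
$u\in H^{2m}(\Omega)$ with $\Lc u=0$ and $\gamma u=f$. The Dirichlet-to-Neumann
map is $\Nc f=\gamma^{\#}u$. Its graph is the Cauchy data set
\[
\Cc^N=\{(\gamma u,\gamma^{\#}u): u\in H^{2m}(\Omega),\ \Lc u=0\text{ in }\Omega\},
\]
which makes sense without the eigenvalue condition. The inverse problem is to find
$V$ from $\Cc^N$.

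This problem descends from that of Calder\'on \cite{Cal}, and the use of complex
geometric optics (C.G.O.) solutions to prove uniqueness goes back to Sylvester and
Uhlmann \cite{SU}. For higher order operators, potentials were determined in
\cite{Ike,Isa}, first order perturbations in \cite{KLU1,KLU2}, and isotropic
perturbations of higher order in \cite{GK}. Bhattacharyya and Ghosh \cite{BG}
determined a full matrix $A$ for $m\geq3$. They build C.G.O. solutions for the
operator and its adjoint from a Carleman estimate and two transport equations.
They then split the difference of the matrices into solenoidal and potential
parts, and remove these parts in several stages.

Several later works are close to ours. Aroua and Bellassoued \cite{AB} proved
logarithmic stability by refining the tensor decomposition. Bhattacharyya,
Krishnan and Sahoo \cite{BKS} determined smooth tensors of order up to $m$, the
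highest being partially isotropic, from partial data. Their tool is the inversion
of momentum ray transforms, which Sahoo and Salo \cite{SS} also used for the
linearized problem. Brown, Faraco and Gauthier \cite{BFG} allow distributional
coefficients, including second order ones when $m\geq5$. They construct solutions
by a contraction argument and analyze a system of tensor equations for the Fourier
transforms of the coefficients. Anisotropic $A$ for $m=2$ is treated in
\cite{BG2} and is not considered here.

Our purpose is to give an elementary proof of the following theorem. A tilde marks
the objects associated with a second operator $\wt\Lc$.

\begin{theorem}\label{main}
Let $n\geq3$ and $m\geq2$, and let $\Lc$ and $\wt\Lc$ be of the form
\eqref{operator} with coefficients in $L^\infty(\Omega)$. If $m=2$, assume that
$A$ and $\wt A$ are isotropic. Suppose that $\Cc^N=\wt\Cc^N$, which is the case if
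$0$ is an eigenvalue of neither operator and $\Nc=\wt\Nc$. Then
\[
A=\wt A,\qquad B=\wt B,\qquad q=\wt q\qquad\text{almost everywhere in }\Omega.
\]
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{BG}. There it is also assumed that
$\partial\Omega$ is connected, and that the matrices and vector fields are
supported in $\overline\Omega$ and belong to $W^{3,\infty}(\Rb^n)$ and
$W^{2,\infty}(\Rb^n)$ respectively.
\end{remark}

As in \cite{BG}, the theorem has a counterpart for Dirichlet boundary conditions.
Let $\Cc^D$ consist of the tuples $(\partial_\nu^ju|_{\partial\Omega})_{j=0}^{2m-1}$,
where $u\in H^{2m}(\Omega)$ solves $\Lc u=0$.

\begin{corollary}\label{cor}
Theorem \ref{main} remains true if the hypothesis $\Cc^N=\wt\Cc^N$ is replaced by
$\Cc^D=\wt\Cc^D$.
\end{corollary}

The idea of the proof is as follows. Two solutions with the same Cauchy data
differ by a function which can be extended by zero. We take the Fourier transform
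of the equation for this difference, instead of pairing it with solutions of the
adjoint equation. For $m\geq3$ this gives
\[
\big|(A-\wt A)^{\wedge}(\xi)\,\theta\cdot\theta\big|\leq C\,|\theta\cdot\xi|^m
\]
for \emph{all} $\xi\in\Rb^n$ and all normalized complex null vectors $\theta$, and
not just for $\theta$ orthogonal to $\xi$. As $\theta$ runs around a suitable
circle, the expression on the left is a trigonometric polynomial of degree at most
two with at least $2m$ zeros, counted with multiplicity. It therefore vanishes.
The same argument handles every other coefficient. Thus no adjoint solutions,
transport equations, tensor decompositions or ray transforms are needed.

The remaining ingredients are borrowed. The solution operator in Proposition
\ref{green} is the $m$th power of H\"ahner's periodic operator \cite{Hah}. Extending
a difference of solutions by zero is a classical device \cite{SU,Nac}. Polynomial
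amplitudes, and the observation that a factor $\Delta$ costs only one power of the
large parameter, already appear in \cite{BG,BKS,SS}. What we add is the inequality
above (Proposition \ref{ineq}) and the count of zeros that exploits it
(Proposition \ref{vanish}).

Section \ref{sec2} contains the interior estimate and the construction of C.G.O.
solutions. Section \ref{sec3} proves the inequality and deduces Theorem \ref{main}
and Corollary \ref{cor}.

\section{Interior estimate and C.G.O. solutions}\label{sec2}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and for the operator norm on
that space. Functions on $\Omega$ are extended by zero when we take Fourier
transforms, so $\wh f(\xi)=\int_\Omega e^{-ix\cdot\xi}f(x)\,dx$. The dot product on
$\Cb^n$ is bilinear. Put
\[
\Theta=\{\omega+i\eta:\ \omega,\eta\in\Rb^n\text{ orthonormal}\}
=\{\theta\in\Cb^n:\ \theta\cdot\theta=0,\ |\theta|^2=2\}.
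\]
Throughout, $\zeta=\tau\theta$ with $\tau\geq1$ and $\theta=\omega+i\eta\in\Theta$.
Constants $C$ and remainders $\Oc(\cdot)$ are uniform in $\tau$ and $\theta$, and
remainders are measured in $\|\cdot\|$.

\subsection{Interior estimate}
For a differential operator $S$, let $S_\zeta=e^{-i\zeta\cdot x}Se^{i\zeta\cdot x}$.
Since $\zeta\cdot\zeta=0$, this conjugation replaces $D$ by $D+\zeta$ and $-\Delta$ by
\[
P=-\Delta+2\zeta\cdot D .
\]
Both are of degree one in $\zeta$, so we count the Laplacian as a single derivative.

\begin{definition}
An operator $S$ has \emph{reduced order at most $N$} if
\[
S=\sum_{|\alpha|+j\leq N}c_{\alpha j}(x)D^\alpha(-\Delta)^j,
\qquad c_{\alpha j}\in L^\infty(\Omega).
\]
\end{definition}

The operator $V$ in \eqref{operator} has reduced order at most $2$, and at most $1$
if $A$ is isotropic. Hence, in Theorem \ref{main}, \emph{$V$ and $\wt V$ have reduced
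order at most $m-1$}.

If $S$ has reduced order at most $N$ and $a=a(x)$ is a fixed polynomial, then
expanding in powers of $\tau$ gives
\begin{equation}\label{lead}
S_\zeta a=\tau^NF(x,\theta)+\Oc(\tau^{N-1}),\qquad
F(x,\theta)=\sum_{|\alpha|+j=N}c_{\alpha j}(x)\,\theta^\alpha(2\theta\cdot D)^ja .
\end{equation}
Note that $F$ is a homogeneous polynomial of degree $N$ in $\theta$, with
coefficients in $L^\infty(\Omega)$.

\begin{proposition}\label{green}
For each $\zeta$ there is a linear map $G:L^2(\Omega)\to H^{2m}(\Omega)$ such that
\begin{enumerate}
\item[(i)] $P^mGf=f$ in $\Omega$ for all $f\in L^2(\Omega)$;
\item[(ii)] $GP^mw=w$ in $\Omega$ for all $w\in H^{2m}(\Rb^n)$ supported in
$\overline\Omega$;
\item[(iii)] $\|S_\zeta G\|\leq C_S\,\tau^{N-m}$ if $S$ has reduced order at most
$N\leq m-1$. In particular, $\|G\|\leq C\tau^{-m}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $R$ with $\overline\Omega\subset\{|x|<R\}$, and complete $\mu_1=\eta$ to an
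orthonormal basis $\mu_1,\dots,\mu_n$ of $\Rb^n$. Consider the cube and the shifted
lattice
\[
K=\{x:\ |x\cdot\mu_l|<R\text{ for all }l\},\qquad
\Lambda=\frac{\pi}{R}\Big(\frac12\mu_1+\Zb\mu_1+\dots+\Zb\mu_n\Big).
\]
The functions $e^{ik\cdot x}$, $k\in\Lambda$, form an orthogonal basis of $L^2(K)$,
and $P$ multiplies $e^{ik\cdot x}$ by
\[
p(k)=|k|^2+2\tau\,\omega\cdot k+2i\tau\,\eta\cdot k .
\]
On $\Lambda$ we have $|\eta\cdot k|\geq\pi/(2R)$, so $|p(k)|\geq\pi\tau/R$. Moreover
$|k+\zeta|^2=\operatorname{Re}p(k)+2\tau^2$. Since $\tau\geq1$, it follows that
\begin{equation}\label{symbol}
\tau+|k+\zeta|\leq C\,|p(k)|,\qquad k\in\Lambda .
\end{equation}
Define $Gf$ as the restriction to $\Omega$ of
\[
(2R)^{-n}\sum_{k\in\Lambda}p(k)^{-m}\,\wh f(k)\,e^{ik\cdot x}.
\]
For fixed $\zeta$ we have $|p(k)|\geq|k|^2/2$ when $k$ is large. So the series
converges in $H^{2m}(K)$, and (i) follows by termwise differentiation. For $w$ as
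in (ii), $P^mw$ vanishes almost everywhere outside $\Omega$ and has Fourier
transform $p^m\wh w$. Hence $GP^mw$ is the Fourier series of $w$, which proves (ii).
Finally, if $|\alpha|+j\leq N$, then \eqref{symbol} gives
\[
\big|(k+\zeta)^\alpha p(k)^{j-m}\big|\leq C\,|p(k)|^{|\alpha|+j-m}\leq C\tau^{N-m}.
\]
By Parseval's identity, $\|(D+\zeta)^\alpha P^jG\|\leq C\tau^{N-m}$. Multiplying by
the bounded coefficients of $S$ and summing, we obtain (iii).
\end{proof}

\subsection{Construction of C.G.O. solutions}
If $V$ has reduced order at most $m-1$, then $\|V_\zeta G\|\leq C/\tau$ by
Proposition \ref{green}(iii). For large $\tau$, the Neumann series therefore gives
\begin{equation}\label{neumann}
(I+V_\zeta G)^{-1}=I+\Oc(\tau^{-1})\qquad\text{on }L^2(\Omega).
\end{equation}

\begin{proposition}\label{cgo}
Let $V$ have reduced order at most $m-1$, and let $a$ be a polynomial of degree
less than $m$. For large $\tau$, the equation $((-\Delta)^m+V)u=0$ has a solution
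\[
u=e^{i\zeta\cdot x}(a-Gf)\in H^{2m}(\Omega),\qquad \|f\|\leq C\tau^{m-1}.
\]
\end{proposition}

\begin{proof}
The operator $P$ lowers the degree of a polynomial, so $P^ma=0$. By Proposition
\ref{green}(i), the equation for $u$ is thus $(I+V_\zeta G)f=V_\zeta a$. The right
side is $\Oc(\tau^{m-1})$ by \eqref{lead}, and \eqref{neumann} completes the proof.
\end{proof}

\section{Determination of the coefficients}\label{sec3}

In this section $\Lc=(-\Delta)^m+V$ and $\wt\Lc=(-\Delta)^m+\wt V$, where $V$ and
$\wt V$ have reduced order at most $m-1$. We assume that $\Cc^N=\wt\Cc^N$ and put
$Q=V-\wt V$.

\subsection{An inequality involving the coefficients}
Below, $\wh F(\xi,\theta)$ is the Fourier transform of $F(x,\theta)$ in $x$.

\begin{proposition}\label{ineq}
Suppose that $Q$ has reduced order at most $N\leq m-1$. Let $a$ be a polynomial of
degree less than $m$, and let $F$ be given by \eqref{lead} with $S=Q$. Then
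\begin{equation}\label{key}
|\wh F(\xi,\theta)|\leq C\,|\theta\cdot\xi|^m
\qquad\text{for all }\xi\in\Rb^n,\ \theta\in\Theta .
\end{equation}
\end{proposition}

\begin{proof}
Take $u=e^{i\zeta\cdot x}(a-Gf)$ from Proposition \ref{cgo}. By hypothesis there is
a solution $\wt u\in H^{2m}(\Omega)$ of $\wt\Lc\wt u=0$ with the same Cauchy data.
The difference $y=\wt u-u$ satisfies
\[
\wt\Lc y=Qu\quad\text{in }\Omega,\qquad \gamma y=\gamma^{\#}y=0 .
\]
Extend $y$ by zero. Green's formula, applied in turn to
$y,\Delta y,\dots,\Delta^{m-1}y$, produces no boundary terms and shows that
$\Delta^my\in L^2(\Rb^n)$. By Plancherel's theorem, $y\in H^{2m}(\Rb^n)$.

Put $w=e^{-i\zeta\cdot x}y$ and $g=P^mw$. By Proposition \ref{green}(ii) we have
$w=Gg$ in $\Omega$, so the equation for $y$ becomes
\[
(I+\wt V_\zeta G)g=Q_\zeta a-Q_\zeta Gf=\tau^NF+\Oc(\tau^{N-1}).
\]
Here we used \eqref{lead} and $\|Q_\zeta Gf\|\leq C\tau^{N-m}\tau^{m-1}$. Applying
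\eqref{neumann} to $\wt V$, and then the bound for $\|G\|$, we get
\[
g=\tau^NF+\Oc(\tau^{N-1}),\qquad \|w\|\leq C\tau^{N-m}.
\]
Since $\Omega$ is bounded, it follows that $\tau^{-N}\wh g(\xi)\to\wh F(\xi,\theta)$
as $\tau\to\infty$, and that $|\wh w(\xi)|\leq C\tau^{N-m}$. The Fourier transform of
the identity $g=P^mw$ in $\Rb^n$ now gives
\[
\tau^{-N}|\wh g(\xi)|
=\tau^{-N}\big|\,|\xi|^2+2\tau\,\theta\cdot\xi\,\big|^m\,|\wh w(\xi)|
\leq C\,\big|\,\tau^{-1}|\xi|^2+2\,\theta\cdot\xi\,\big|^m .
\]
Letting $\tau\to\infty$ proves \eqref{key}.
\end{proof}

\subsection{Determination of the coefficients}
The exponent $m$ in \eqref{key} exceeds the degree of $F$ in $\theta$. This forces
$F$ to vanish.

\begin{proposition}\label{vanish}
In the setting of Proposition \ref{ineq}, $F(\cdot,\theta)=0$ almost everywhere for
each $\theta\in\Theta$.
\end{proposition}

\begin{proof}
Fix $\xi\in\Rb^n$ and $\theta=\omega+i\eta\in\Theta$. It suffices to show that
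$\wh F(\xi,\theta)=0$. By homogeneity we may multiply $\theta$ by a complex number of
modulus one, so we may assume that $\theta\cdot\xi$ is real, that is,
$\eta\cdot\xi=0$. Since $n\geq3$, there is a unit vector $\sigma\in\Rb^n$ orthogonal
to $\omega$ and $\eta$. Put
\[
\theta(t)=\omega\cos t+\sigma\sin t+i\eta\in\Theta,\qquad
\phi(t)=\wh F(\xi,\theta(t)).
\]
Then $\theta(t)\cdot\xi=\rho\sin(t-t_0)$ for some real $\rho$ and $t_0$, and
\eqref{key} gives
\[
|\phi(t)|\leq C|\rho|^m\,|\sin(t-t_0)|^m .
\]
Now $e^{iNt}\phi(t)$ is a polynomial of degree at most $2N$ in $z=e^{it}$. By the
last bound, it vanishes to order at least $m$ at both $z=e^{it_0}$ and
$z=-e^{it_0}$. As $2m>2N$, it is identically zero. In particular,
$\wh F(\xi,\theta)=\phi(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $A'=A-\wt A$, $B'=B-\wt B$ and $q'=q-\wt q$, and let $e_1,\dots,e_n$ be the
standard basis. We apply Proposition \ref{vanish} four times.

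\smallskip
(1) If $m\geq3$, take $N=2$ and $a=1$, so that $F=A'\theta\cdot\theta$. The choices
$\theta=e_j\pm ie_k$, $j\neq k$, give $A'_{jj}-A'_{kk}\pm2iA'_{jk}=0$. Hence $A'=bI$
with $b\in L^\infty(\Omega)$. If $m=2$, this holds by hypothesis. In both cases
\[
Q=b\,(-\Delta)+B'\cdot D+q'
\]
has reduced order at most $1$.

\smallskip
(2) Take $N=1$ and $a=1$, so that $F=B'\cdot\theta$. The same choices of $\theta$
give $B'_j\pm iB'_k=0$. Hence $B'=0$.

\smallskip
(3) Take $N=1$ and $a=x_1$, so that $F=-2i\theta_1b$. The choice $\theta=e_1+ie_2$
gives $b=0$. Hence $A'=0$, and $Q=q'$ has reduced order $0$.

\smallskip
(4) Take $N=0$ and $a=1$, so that $F=q'$. Hence $q'=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If two functions in $H^{2m}(\Omega)$ have the same normal derivatives of orders
$0,\dots,2m-1$ on $\partial\Omega$, their difference lies in $H^{2m}_0(\Omega)$. They
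then have the same traces $\gamma$ and $\gamma^{\#}$. So $\Cc^D=\wt\Cc^D$ implies
$\Cc^N=\wt\Cc^N$.
\end{proof}

\begin{remark}
The same propositions show that $\Cc^N$ determines \emph{any} perturbation $V$ of
reduced order at most $m-1$, although its order in the usual sense may be $2m-2$.
To see this, replace $D_n^2$ by $-\Delta-\sum_{l<n}D_l^2$ repeatedly to write
\[
Q=\sum_{|\alpha|+j\leq m-1,\ \alpha_n\leq1}c_{\alpha j}D^\alpha(-\Delta)^j .
\]
Suppose that $Q\neq0$. Among the nonzero terms let $N$ be the largest value of
$|\alpha|+j$, and among those attaining it let $J$ be the least value of $j$. For
$a=x_1^J$, Proposition \ref{vanish} gives
\[
F=J!\,(-2i\theta_1)^J\sum_{|\alpha|=N-J}c_{\alpha J}\,\theta^\alpha=0,
\qquad\theta\in\Theta .
\]
Take $\theta=(\omega',\pm i)$, where $\omega'\in\Rb^{n-1}$ is a unit vector with
$\omega'_1\neq0$. The two signs separate the terms with $\alpha_n=0$ from those with
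$\alpha_n=1$. Each group is a homogeneous polynomial in $\omega'$, with values in
$L^\infty(\Omega)$, which vanishes on an open subset of the unit sphere. Hence
$c_{\alpha J}=0$ whenever $|\alpha|=N-J$, a contradiction. For smooth perturbations
in this class of order at most $m$, uniqueness was proved in \cite{BKS}, even with
partial data.
\end{remark}

\end{document}
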